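\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Decay implies regularity for the DGBO equation]
{A short proof that decay implies regularity for the dispersion generalized Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider real solutions of
\[
\partial_t u-\partial_x|D_x|^a u+u\,\partial_x u=0,\qquad 1<a<2.
\]
Fonseca, Linares, M\'endez, Ponce, Ria\~no and Rodr\'iguez-Blanco proved that a solution with $|x|^\alpha u\in L^2(\R)$ at two times is continuous with values in $H^{a\alpha}(\R)$, for $\alpha<5/2+a$ and under an a priori regularity assumption. We give a short proof of their theorem, which uses only the translates of one bounded weight, Young's inequality and Gronwall's lemma. It needs no iteration on the regularity, no persistence theory in weighted spaces and no pseudo-differential calculus. The proof also removes the bound $\alpha<5/2+a$, and requires decay only on a half-line at each of the two times.
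\end{abstract}

\maketitle

\section{Introduction}

This note concerns real-valued solutions of the \emph{dispersion generalized Benjamin-Ono (DGBO) equation}
\begin{equation}\label{dgbo}
\begin{cases}
\partial_t u-\partial_x|D_x|^a u+u\,\partial_x u=0, & x,t\in\R,\quad 1<a<2,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $|D_x|^a$ is the Fourier multiplier with symbol $|\xi|^a$. The limiting cases $a=1$ and $a=2$ are the Benjamin-Ono (BO) and Korteweg-de Vries (KdV) equations. Herr, Ionescu, Kenig and Koch \cite{HIKK} showed that the flow of \eqref{dgbo} extends continuously from smooth data to $L^2(\R)$, see Theorem~\ref{thmB} below. We call the resulting solutions \emph{$L^2$ solutions}. They include the solutions constructed by Molinet and Vento \cite{MV}, which are also limits of smooth ones.

A linear wave of frequency $\xi$ has group velocity $-(a+1)|\xi|^a$, so one expects a weight $|x|^\alpha$ to correspond to $a\alpha$ derivatives. That decay at two times forces this much regularity was proved by Isaza, Linares and Ponce \cite{ILP1} for the generalized KdV equation, and by Linares and Ponce \cite{LP} for the BO equation. For \eqref{dgbo}, a result of this type appears in the preprint \cite[Theorem 1.2]{FRR} of Fonseca, Ria\~no and Rodr\'iguez-Blanco. Our point of comparison is the following later theorem of Fonseca, Linares, M\'endez, Ponce, Ria\~no and Rodr\'iguez-Blanco.

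\begin{thmx}[{\cite[Theorem 1.1]{Source}}]\label{thmA}
Let $u\in C([-T,T]:H^s(\R))$ be the solution of \eqref{dgbo} given by \cite{HIKK,MV}, and suppose that $|x|^\alpha u(\cdot,t)\in L^2(\R)$ for two different times $t\in[-T,T]$. If either
\begin{itemize}
\item[(i)] $s\ge 1/6$ and $s/a<\alpha\le 1/2$, or
\item[(ii)] $s>3/2$ and $s/a<\alpha<5/2+a$,
\end{itemize}
then $u\in C([-T,T]:H^{a\alpha}(\R))$.
\end{thmx}

The proof in \cite{Source} repeatedly trades half a power of $|x|$ for $a/2$ derivatives. It therefore has to propagate the decay of $u$ in time. This is delicate because $\xi|\xi|^a$ is not smooth at the origin, which limits the decay that the flow can preserve \cite{FLP}. The argument runs through seven ranges of $\alpha$. It uses a persistence theorem and a unique continuation principle \cite[Theorem 1.2]{Source}, the commutator expansions of \cite{GV1,GV2}, the Leibniz rules of \cite{Li}, and a weighted pseudo-differential calculus.

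We prove the following statement without these tools. Here $x_\pm=\max\{\pm x,0\}$.

\begin{thm}\label{main}
Let $a\in(1,2)$, $\alpha>0$ and $-T\le t_1<t_2\le T$. Assume that either
\begin{itemize}
\item[(i)] $\alpha\le 1/2$ and $u$ is an $L^2$ solution of \eqref{dgbo}, or
\item[(ii)] $u\in C([-T,T]:H^s(\R))$ is a solution of \eqref{dgbo} with $s>3/2$.
\end{itemize}
If
\begin{equation}\label{decay}
x_+^\alpha\,u(\cdot,t_1)\in L^2(\R)\qquad\text{and}\qquad x_-^\alpha\,u(\cdot,t_2)\in L^2(\R),
\end{equation}
then $u\in C([-T,T]:H^{a\alpha}(\R))$.
\end{thm}

\begin{rem}
\begin{itemize}
\item[(a)] Theorem~\ref{main} contains Theorem~\ref{thmA}. The decay hypothesis is one-sided, the condition $s\ge1/6$ in (i) becomes $s\ge0$, and there is no upper bound on $\alpha$ in (ii).
\item[(b)] The proof of (ii) uses no earlier result on \eqref{dgbo}. The proof of (i) uses only the $L^2$ theory of \cite{HIKK}, which defines the solution and carries Sobolev regularity from one time to all others.
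\item[(c)] As in \cite{Source}, the range $\alpha>1/2$, $s\le3/2$ is not treated. The persistence and unique continuation results of \cite[Theorem 1.2]{Source} are neither used nor reproved.
\end{itemize}
\end{rem}

Let us describe the proof of (ii). Let $t_0$ be the midpoint of $[t_1,t_2]$, and let $e_j(t)$ be a smoothed version of the mass carried by the frequencies $|\xi|\ge 4^j$ in the half-line
\[
x>\lambda_j(t_0-t),\qquad \lambda_j=(4^j/2)^a,\qquad t_1\le t\le t_0.
\]
These frequencies move to the left faster than the endpoint of the half-line, so to leading order the dispersion decreases $e_j$. The nonlinear term is controlled by the mass of the frequencies $|\xi|\ge4^{j-1}$ in the same half-line. The main point is that \emph{the half-lines are nested}, because they all reach the origin at time $t_0$. This gives the closed system $e_j'\le Ce_{j-1}$. Decay on the right at time $t_1$ gives $\sum_j4^{2a\alpha j}e_j(t_1)<\infty$, and Gronwall's lemma carries this bound to time $t_0$, where it expresses $H^{a\alpha}$ regularity on $x>0$. The half-line $x<0$ is reached in the same way from $t_2$. The weights are bounded, and the frequency $\xi=0$ never meets the dispersive estimate.

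Several ingredients are classical. Lemma~\ref{disp} is a form of Kato's smoothing effect \cite{Kato}, which was extended to \eqref{dgbo} by Ginibre and Velo \cite{GV1,GV2}. Closely related inequalities with algebraic weights are due to Kenig, Martel and Robbiano \cite{KMR}. Moving weights appear in the monotonicity formulas of Martel and Merle \cite{MM} and in the propagation of regularity and of one-sided decay in \cite{ILP2}. The principle that decay along incoming rays yields smoothness is that of Craig, Kappeler and Strauss \cite{CKS}. Lemma~\ref{nonlin} is a weighted version of a standard commutator estimate, see \cite[Chapter 2]{BCD}. For (i) we keep the scheme of \cite{LP,Source}, a smoothing estimate followed by interpolation, and implement it by averaging translates of the same weight.

Section~\ref{sec:not} fixes the notation, Section~\ref{sec:pre} contains the preliminary estimates, and Theorem~\ref{main} is proved in Section~\ref{sec:proof}.

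\section{Notation}\label{sec:not}

Functions of $x$ are real-valued, and integrals without limits are over $\R$. We write $\|\cdot\|_p$ for the $L^p$ norm, $\la x\ra=(1+x^2)^{1/2}$, $[A;B]=AB-BA$, and
\[
\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx,\qquad
\|f\|_{H^\sigma}^2=\frac1{2\pi}\int\la\xi\ra^{2\sigma}|\widehat f(\xi)|^2\,d\xi,\qquad
L=\partial_x|D_x|^a.
\]
Since $a<2$, $L$ maps $H^{3/2}$ into $H^{-3/2}$. For $f,g\in H^{3/2}$, the integral $\int g\,Lf\,dx$ denotes the duality pairing.

Fix an even $\chi\in C_0^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and define $\rho$ by $\widehat\rho=\chi$. For $N\ge1$ set
\[
P_Nf=\chi(D_x/N)f=N\rho(N\cdot)*f,\qquad Q_N=I-P_N.
\]
By Plancherel's identity and the summation of a geometric series,
\begin{equation}\label{LP}
\|f\|_{H^\sigma}^2\sim\|f\|_2^2+\sum_{j\ge0}4^{2\sigma j}\|Q_{4^j}f\|_2^2,\qquad\sigma>0.
\end{equation}
Hence, by dominated convergence, for an interval $\mathcal I$ and $u\in C(\mathcal I:L^2)$,
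\begin{equation}\label{cont}
\sum_{j\ge0}4^{2\sigma j}\sup_{t\in \mathcal I}\|Q_{4^j}u(t)\|_2^2<\infty
\quad\Longrightarrow\quad u\in C(\mathcal I:H^\sigma).
\end{equation}

Constants $C$ may depend on $a$ and $\alpha$, and in Section~\ref{sec:proof} also on $t_2-t_1$ and on the norm of $u$ in the class (i) or (ii). They never depend on a frequency or on a translation parameter.

\section{Preliminary Estimates}\label{sec:pre}

\subsection{The weight}
Let $k=\alpha+1$ and
\[
\psi(x)=c\,\la x\ra^{-k},\qquad\phi(x)=\int_{-\infty}^x\psi^2(x')\,dx',
\]
with $c>0$ chosen so that $\|\psi\|_2=1$. Then $\phi$ increases from $0$ to $1$, and $\phi(x)+\phi(-x)=1$. We denote translates by $\phi_y=\phi(\cdot-y)$ and $\psi_y=\psi(\cdot-y)$. One has
\begin{equation}\label{psi}
|\psi'|+|\psi''|\le C\psi,\qquad\psi(x+h)\le C\la h\ra^k\psi(x).
\end{equation}
Squaring and integrating the second inequality gives
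\begin{equation}\label{phi}
\phi'=\psi^2\le C\phi,\qquad\phi(x+h)\le C\la h\ra^{2k}\phi(x).
\end{equation}
Thus, if $w=\phi_y^{1/2}$ or $w=1$, Young's inequality shows that for $N\ge1$
\begin{equation}\label{young}
\big\|w\,\big(Ng(N\cdot)*f\big)\big\|_2\le C\|\la x\ra^kg\|_1\|wf\|_2,
\qquad\text{and so}\qquad\|w\,Q_Nf\|_2\le C\|wf\|_2.
\end{equation}
The decay hypothesis will enter through
\begin{equation}\label{average}
2\alpha\int_0^\infty y^{2\alpha-1}\phi_y(x)\,dy=\int_0^\infty y^{2\alpha}\psi_y^2(x)\,dy\le C\,(1+x_+^{2\alpha}).
\end{equation}
The equality is an integration by parts. The bound follows from $y\le x_++|x-y|$ and $|x|^\alpha\psi\in L^2$.

\subsection{The dispersive term}
If $K\in L^1$ is odd, exchanging the two variables gives
\begin{equation}\label{odd}
2\int\phi_y\,f\,(K*f)\,dx=\iint\big(\phi_y(x)-\phi_y(x')\big)K(x-x')f(x)f(x')\,dx\,dx'.
\end{equation}

\begin{lem}\label{disp}
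For $f\in H^{3/2}(\R)$ and $y\in\R$,
\begin{equation}\label{disp1}
2\int\phi_y\,f\,LQ_1f\,dx\le-\|\psi_yf\|_{H^{a/2}}^2+C\|\psi_yf\|_2^2.
\end{equation}
If, in addition, $\widehat f=0$ on $[-2N,2N]$ for some $N\ge1$, then
\begin{equation}\label{disp2}
2\int\phi_y\,f\,Lf\,dx\le(C-N^a)\|\psi_yf\|_2^2.
\end{equation}
\end{lem}

\begin{proof}
We may take $y=0$ and, by density, prove \eqref{disp1} for Schwartz functions $f$. Write $LQ_1=i\,m(D_x)$, where
\[
m(\xi)=\xi|\xi|^a(1-\chi(\xi))=\sum_{M=1,2,4,\dots}m_M(\xi),\qquad
m_M(\xi)=\xi|\xi|^a\Big(\chi\Big(\frac{\xi}{2M}\Big)-\chi\Big(\frac{\xi}{M}\Big)\Big).
\]
The operator $i\,m_M(D_x)$ has convolution kernel $K_M(x)=M^{a+2}K_1(Mx)$, with $K_1$ a real odd Schwartz function, and $m_M'(D_x)$ has kernel $-xK_M(x)$. By \eqref{odd},
\begin{equation}\label{block}
2\int\phi\,f\,(K_M*f)\,dx+\int\psi f\;m_M'(D_x)(\psi f)\,dx=\iint r(x,x')K_M(x-x')f(x)f(x')\,dx\,dx',
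\end{equation}
where
\begin{align*}
r(x,x')&=\phi(x)-\phi(x')-(x-x')\psi(x)\psi(x')\\
&=\Big(\int_{x'}^x\psi^2-\frac{x-x'}2\big(\psi^2(x)+\psi^2(x')\big)\Big)+\frac{x-x'}2\big(\psi(x)-\psi(x')\big)^2.
\end{align*}
The first term is the error in the trapezoidal rule. Taking the supremum over the segment between $x$ and $x'$ and using \eqref{psi}, we get
\[
|r(x,x')|\le|x-x'|^3\sup\big(|(\psi^2)''|+|\psi'|^2\big)\le C|x-x'|^3\la x-x'\ra^{2k}\psi(x)\psi(x').
\]
By Young's inequality, the right-hand side of \eqref{block} is at most
\[
C\big\||x|^3\la x\ra^{2k}K_M\big\|_1\|\psi f\|_2^2\le CM^{a-2}\|\psi f\|_2^2.
\]
Since $a<2$, we can sum over $M$ to obtain
\[
2\int\phi\,f\,LQ_1f\,dx\le-\frac1{2\pi}\int m'(\xi)\,|\widehat{\psi f}(\xi)|^2\,d\xi+C\|\psi f\|_2^2.
\]
For $|\xi|\ge2$ we have $m'(\xi)=(a+1)|\xi|^a$. Hence $m'(\xi)\ge\la\xi\ra^a-C$ for all $\xi$, and \eqref{disp1} follows.

Under the additional assumption, $Q_1f=f$ and $P_Nf=0$. Therefore
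\[
P_N(\psi f)(x)=\int N\rho\big(N(x-x')\big)\big(\psi(x')-\psi(x)\big)f(x')\,dx'.
\]
By \eqref{psi}, $|\psi(x')-\psi(x)|\le C|x-x'|\la x-x'\ra^k\psi(x')$, so $\|P_N(\psi f)\|_2\le CN^{-1}\|\psi f\|_2$. Since $N^a\le\la\xi\ra^a+N^a\chi(\xi/N)^2$, it follows that
\[
N^a\|\psi f\|_2^2\le\|\psi f\|_{H^{a/2}}^2+CN^{a-2}\|\psi f\|_2^2.
\]
Together with \eqref{disp1}, this proves \eqref{disp2}.
\end{proof}

\subsection{The nonlinear term}

\begin{lem}\label{nonlin}
Let $u\in H^s(\R)$ with $s>3/2$, let $N\ge4$, and let $w=\phi_y^{1/2}$ or $w=1$. Then
\[
\Big|\int w^2\,Q_Nu\;Q_N(u\,\partial_xu)\,dx\Big|\le C\big(\|u\|_\infty+\|\partial_xu\|_\infty\big)\|w\,Q_{N/4}u\|_2^2.
\]
\end{lem}

\begin{proof}
Put $v=Q_Nu$, $z=Q_{N/4}u$ and $\ell=P_{N/4}u$, so that $u=\ell+z$. Since $\widehat\ell$ is supported in $[-N/2,N/2]$, we have $Q_N\ell=Q_N(\ell\,\partial_x\ell)=0$. Hence $v=Q_Nz$ and
\begin{equation}\label{split}
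Q_N(u\,\partial_xu)=u\,\partial_xv+Q_N(z\,\partial_x\ell)-[P_N;u]\,\partial_xz.
\end{equation}
For the first term, integration by parts and \eqref{phi} give
\[
\Big|\int w^2\,v\,u\,\partial_xv\,dx\Big|=\frac12\Big|\int\partial_x(w^2u)\,v^2\,dx\Big|\le C\big(\|u\|_\infty+\|\partial_xu\|_\infty\big)\|wv\|_2^2.
\]
For the second term, note that $\|\partial_x\ell\|_\infty\le\|\rho\|_1\|\partial_xu\|_\infty$. For the third, put $R=N\rho(N\cdot)$ and integrate by parts:
\[
[P_N;u]\,\partial_xz\,(x)=\int\Big(R'(x-x')\big(u(x')-u(x)\big)-R(x-x')\,\partial_xu(x')\Big)z(x')\,dx'.
\]
This is bounded in absolute value by $\|\partial_xu\|_\infty\,Ng(N\cdot)*|z|$, with $g=|x\rho'|+|\rho|$. So \eqref{young} yields
\[
\|w\,Q_N(z\,\partial_x\ell)\|_2+\|w\,[P_N;u]\,\partial_xz\|_2\le C\|\partial_xu\|_\infty\|wz\|_2,\qquad\|wv\|_2\le C\|wz\|_2.
\]
The lemma follows from \eqref{split} and the Cauchy-Schwarz inequality.
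\end{proof}

\subsection{A Gronwall inequality}

\begin{lem}\label{gron}
Let $\sigma,A>0$, and let $e_0,e_1,\dots$ be non-negative $C^1$ functions on $[\tau_1,\tau_2]$ with $e_j'\le Ae_{j-1}$ for all $j\ge1$. If $\sum_j4^{2\sigma j}e_j(\tau_1)<\infty$, then $\sum_j4^{2\sigma j}\sup_{[\tau_1,\tau_2]}e_j<\infty$.
\end{lem}

\begin{proof}
The finite sums $E_J(t)=\sum_{j=0}^J4^{2\sigma j}\sup_{[\tau_1,t]}e_j$ satisfy
\[
E_J(t)\le\sup_{[\tau_1,\tau_2]}e_0+\sum_{j\ge1}4^{2\sigma j}e_j(\tau_1)+4^{2\sigma}A\int_{\tau_1}^tE_J(t')\,dt'.
\]
Gronwall's lemma bounds $E_J(\tau_2)$ independently of $J$.
\end{proof}

\subsection{The $L^2$ flow}
This subsection is needed only for part (i). The equation in \cite{HIKK} is obtained from \eqref{dgbo} by replacing $u(x,t)$ with $-u(x,-t)$. We write $H^\infty=\bigcap_\sigma H^\sigma$, and define $f^N$ by $\widehat{f^N}=\mathbf 1_{[-N,N]}\widehat f$.

\begin{thmx}[{\cite[Theorem 1.1, Propositions 2.2 and 2.3]{HIKK}}]\label{thmB}
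For each $f\in H^\infty$ there is a unique solution $S(t)f$ of \eqref{dgbo} in $C(\R:H^\infty)$ with data $f$. For every $T>0$, $S$ extends to a continuous map from $L^2$ to $C([-T,T]:L^2)$, and $\|S(t)f\|_2=\|f\|_2$. Moreover, there is $\varepsilon_0>0$ such that, if $f\in H^\infty$, $\|f\|_2\le\varepsilon_0$, $N\ge2$ and $|t|<1$, then
\begin{equation}\label{hikk}
\|S(t)f\|_{H^2}\le C\|f\|_{H^2},\qquad\|S(t)f-S(t)f^N\|_2\le C\|f-f^N\|_2.
\end{equation}
\end{thmx}

The next consequence is standard. We include the argument for completeness.

\begin{cor}\label{persist}
Let $0<\sigma<2$. An $L^2$ solution which lies in $H^\sigma$ at one time belongs to $C(\R:H^\sigma)$.
\end{cor}

\begin{proof}
By continuity, the group property of $S$, the scaling symmetry $u\mapsto\lambda^au(\lambda x,\lambda^{a+1}t)$ and the second bound in \eqref{hikk} extend to $L^2$ data. The scaling multiplies the $L^2$ norm by $\lambda^{a-1/2}$. We may thus assume $f=u(0)\in H^\sigma$ and $\|f\|_2\le\varepsilon_0$. Since the $L^2$ norm is conserved, it suffices to consider $|t|<1$. Comparing $u$ with $S(t)f^N$, for $N\ge2$ we get
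\[
\sup_{|t|<1}\|Q_Nu(t)\|_2^2\le C\|f-f^N\|_2^2+CN^{-4}\|f^N\|_{H^2}^2\le C\int\min\{1,N^{-4}\la\xi\ra^4\}\,|\widehat f(\xi)|^2\,d\xi.
\]
After multiplication by $N^{2\sigma}$, the sum over $N=4^j$, $j\ge1$, is at most $C\|f\|_{H^\sigma}^2$. Now apply \eqref{cont}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Set $\sigma=a\alpha$. In both parts we use the reflected function
\begin{equation}\label{reflect}
\widetilde u(x,t)=u(-x,t_1+t_2-t).
\end{equation}
On $[t_1,t_2]$ it is a solution in the same class as $u$. It also satisfies \eqref{decay}, since the reflection exchanges the two conditions there.

\subsection{Proof of part (i)}
Suppose first that $u\in C(\R:H^\infty)$ is a solution, with no decay assumed. For $y\in\R$,
\begin{equation}\label{mass}
\frac{d}{dt}\int\phi_y\,u^2\,dx=2\int\phi_y\,u\,LQ_1u\,dx+b(y,t)+\frac23\int\psi_y^2\,u^3\,dx,
\qquad b(y,t)=2\int\phi_y\,u\,LP_1u\,dx.
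\end{equation}
Since $H^{1/4}\hookrightarrow L^4$ and $1/4<a/2$,
\[
\frac23\int\psi_y^2\,|u|^3\,dx\le\|u\|_2\|\psi_yu\|_4^2\le\frac12\|\psi_yu\|_{H^{a/2}}^2+C\|\psi_yu\|_2^2,
\]
where $C$ depends on $u$ only through an upper bound for $\|u_0\|_2$. Insert this and \eqref{disp1} into \eqref{mass}, and put $h(y,t)=|b(y,t)|+C\|\psi_yu(t)\|_2^2$. For $t\in[t_1,t_2]$ we obtain
\begin{equation}\label{smooth}
\int\phi_y\,u^2(t)\,dx+\frac12\int_{t_1}^t\|\psi_yu(t')\|_{H^{a/2}}^2\,dt'\le\int\phi_y\,u^2(t_1)\,dx+\int_{t_1}^{t_2}h(y,t')\,dt'.
\end{equation}
For fixed $y$, the second term is lower semicontinuous on $C([t_1,t_2]:L^2)$ and the other terms are continuous. By Theorem~\ref{thmB}, \eqref{smooth} holds for every $L^2$ solution. From now on $u$ is the solution in the statement.

We claim that
\begin{equation}\label{h}
\sup_y h(y,t)+\int h(y,t)\,dy\le C\|u_0\|_2^2.
\end{equation}
This is clear for the term $\|\psi_yu\|_2^2$. The operator $LP_1$ is convolution with an odd function $K$ whose Fourier transform $i\xi|\xi|^a\chi(\xi)$ is of class $C^2$ with compact support. Hence $\la x\ra^2K\in L^2$, and so $\la x\ra K\in L^1$. The bound for $b$ now follows from \eqref{odd} and Young's inequality, because
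\[
|\phi_y(x)-\phi_y(x')|\le1,\qquad\int|\phi_y(x)-\phi_y(x')|\,dy=|x-x'|.
\]

Multiply \eqref{smooth} by $y^{2\alpha-1}$ and integrate over $y>0$. As $0<\alpha\le1/2$, this factor is integrable on $(0,1)$ and bounded on $(1,\infty)$. So the right-hand side is finite, by \eqref{average}, \eqref{decay} and \eqref{h}. Using the equality in \eqref{average} on the left-hand side, we find
\[
\sup_{t\in[t_1,t_2]}\int_0^\infty y^{2\alpha}\|\psi_yu(t)\|_2^2\,dy+\int_{t_1}^{t_2}\!\!\int_0^\infty y^{2\alpha-1}\|\psi_yu(t)\|_{H^{a/2}}^2\,dy\,dt<\infty.
\]
Considering separately the cases $\la\xi\ra^a\le y$ and $\la\xi\ra^a>y$, one sees that $\la\xi\ra^{2\sigma}\le y^{2\alpha}+y^{2\alpha-1}\la\xi\ra^a$. Therefore
\[
\int_{t_1}^{t_2}\!\!\int_0^\infty\|\psi_yu(t)\|_{H^\sigma}^2\,dy\,dt<\infty.
\]
Since $\psi$ is even, the same bound for $\widetilde u$ controls the integral over $y<0$. Finally, for $f\in L^2$, Plancherel's identity in the variable $y$ gives
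\[
\int\|\psi_yf\|_{H^\sigma}^2\,dy=\frac1{4\pi^2}\iint\la\xi+\eta\ra^{2\sigma}|\widehat\psi(\eta)|^2|\widehat f(\xi)|^2\,d\eta\,d\xi\ge\frac12\|f\|_{H^\sigma}^2,
\]
where we kept only the region $\xi\eta\ge0$. Thus $u(t)\in H^\sigma$ for almost every $t\in[t_1,t_2]$. Since $0<\sigma<1$, Corollary~\ref{persist} completes the proof. \qed

\subsection{Proof of part (ii)}
Let $t_0=(t_1+t_2)/2$. For $j\ge0$ and $t\in[t_1,t_0]$, define
\[
v_j=Q_{4^j}u,\qquad\lambda_j=(4^j/2)^a,\qquad y_j(t)=\lambda_j(t_0-t),\qquad
e_j(t)=\int\phi_{y_j(t)}\,v_j^2(t)\,dx.
\]
The equation shows that $u\in C([-T,T]:H^{3/2})\cap C^1([-T,T]:H^{-3/2})$. Hence $e_j$ is of class $C^1$, and
\[
e_j'=\lambda_j\|\psi_{y_j}v_j\|_2^2+2\int\phi_{y_j}\,v_j\,Lv_j\,dx-2\int\phi_{y_j}\,v_j\,Q_{4^j}(u\,\partial_xu)\,dx.
\]
Let $j\ge1$. By \eqref{disp2} with $N=4^j/2$, the first two terms add up to at most $C\|\psi_{y_j}v_j\|_2^2$. This is at most $C\int\phi_{y_j}v_{j-1}^2\,dx$, by \eqref{phi}, \eqref{young} and the identity $v_j=Q_{4^j}v_{j-1}$. The third term has the same bound, by Lemma~\ref{nonlin} and the Sobolev embedding. Since $y_j(t)\ge y_{j-1}(t)$ and $\phi$ is increasing, we conclude that
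\begin{equation}\label{chain}
e_j'\le C\int\phi_{y_j}\,v_{j-1}^2\,dx\le C\,e_{j-1}\qquad\text{on }[t_1,t_0].
\end{equation}

Next we estimate $e_j(t_1)$. The numbers $Y_j=y_j(t_1)$ are a fixed positive multiple of $4^{aj}$. The intervals $[Y_j/2,Y_j]$ are therefore disjoint, and $\phi_{Y_j}\le\phi_y$ for $y\le Y_j$. By \eqref{average},
\[
\sum_{j\ge0}4^{2\sigma j}\phi_{Y_j}(x)\le C\sum_{j\ge0}\int_{Y_j/2}^{Y_j}y^{2\alpha-1}\phi_y(x)\,dy\le C\,(1+x_+^{2\alpha}).
\]
Using \eqref{young} to remove $Q_{4^j}$, and then \eqref{decay}, we get
\[
\sum_{j\ge0}4^{2\sigma j}e_j(t_1)\le C\sum_{j\ge0}4^{2\sigma j}\int\phi_{Y_j}\,u^2(t_1)\,dx\le C\int(1+x_+^{2\alpha})\,u^2(x,t_1)\,dx<\infty.
\]
As $y_j(t_0)=0$, Lemma~\ref{gron} and \eqref{chain} give
\[
\sum_{j\ge0}4^{2\sigma j}\int\phi(x)\,v_j^2(x,t_0)\,dx<\infty.
\]
Applied to the solution $\widetilde u$ in \eqref{reflect}, this bound holds with $\phi(-x)$ in place of $\phi(x)$. Adding the two and using $\phi(x)+\phi(-x)=1$, we arrive at
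\begin{equation}\label{middle}
\sum_{j\ge0}4^{2\sigma j}\|v_j(t_0)\|_2^2<\infty.
\end{equation}
By \eqref{LP}, this says that $u(t_0)\in H^\sigma$.

It remains to pass to all times. Since $L$ is skew-symmetric, Lemma~\ref{nonlin} with $w=1$ gives
\[
\Big|\frac{d}{dt}\|v_j(t)\|_2^2\Big|\le C\|v_{j-1}(t)\|_2^2,\qquad j\ge1,\quad t\in[-T,T].
\]
Starting from \eqref{middle}, we apply Lemma~\ref{gron} forward and backward in time to obtain
\[
\sum_{j\ge0}4^{2\sigma j}\sup_{|t|\le T}\|v_j(t)\|_2^2<\infty.
\]
By \eqref{cont}, $u\in C([-T,T]:H^{a\alpha}(\R))$. \qed

\end{document}
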